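\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ftwo}{\mathbf{F}_2}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Seg}{\operatorname{Seg}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}
\newcommand{\Xt}{\widetilde{X}}

\title[Spaces of subgroups of Thompson's groups]
{The Cantor--Bendixson rank of the spaces of subgroups of Thompson's groups $T$ and $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the spaces of subgroups of Richard Thompson's groups $T$ and $V$ both have Cantor--Bendixson rank $\CK$, the least nonrecursive ordinal. In fact every recursive ordinal is the rank, in both spaces, of a finitely generated subgroup of $T$. These subgroups are described by a subdivision rule on the circle and a cocycle which counts subdivisions. The construction realizes the submodule lattice of any finitely presented module over a finitely presented ring as a clopen interval of subgroups. We also show that it is $\Sigma^1_1$-complete to decide whether a finite subset of $T$ or of $V$ generates a point of the perfect kernel.
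\end{abstract}

\maketitle

\section{Introduction}

The subgroups of a countable group $\Gamma$ form a closed subset $\Sub(\Gamma)$ of $2^\Gamma$. Removing isolated points from this space transfinitely often leaves its perfect kernel, and the number of steps needed is its Cantor--Bendixson rank. The rank measures how intricate the subgroup lattice can be in regions where finitely many conditions leave only countably many subgroups.

Thompson's groups $F<T<V$ are finitely presented and have very rich subgroup lattices. Cornulier, Gaboriau and Lukina \cite{CGL} recently took up the following problem in the case of $F$, and showed that the rank of $\Sub(F)$ is at least $\omega$.

\begin{prob}\label{prob}
Determine the Cantor--Bendixson ranks of the spaces of subgroups of Thompson's groups.
\end{prob}

We solve Problem \ref{prob} for $T$ and $V$. We do not solve it for $F$: our construction uses a homomorphism which is trivial on the stabilizer of any dyadic point of the circle.

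The upper bound is a general fact of recursion theory, so the work lies in the lower bound. A complicated closed family of subgroups is not enough, since it might lie in the perfect kernel. We need an \emph{open} family, and so we must control all overgroups of some finitely generated group which avoid some finite set. We do this in two steps. The first reduces the question from subgroups to submodules. The second builds finitely presented modules all of whose submodules are known.

\subsection{The results}

The Church--Kleene ordinal $\CK$ is the least infinite ordinal which is not the order type of a recursive well-ordering of $\N$. Smaller ordinals are called recursive. Our main result is the following.

\begin{thm}\label{main}
The spaces $\Sub(T)$ and $\Sub(V)$ have Cantor--Bendixson rank $\CK$. For each $\alpha<\CK$ there is a finitely generated subgroup of $T$ which has rank $\alpha$ in both spaces.
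\end{thm}

No finitely generated group with solvable word problem has a space of subgroups of larger rank. The perfect kernels are also as complicated as their definition permits.

\begin{thm}\label{kernel}
Let $\Gamma$ be $T$ or $V$. The set of finite subsets of $\Gamma$ which generate a point of the perfect kernel of $\Sub(\Gamma)$ is $\Sigma^1_1$-complete.
\end{thm}

Both theorems rest on the next one. We write $[G_0,G]$ for the set of subgroups lying between $G_0$ and $G$. The submodules of a countable module $M$ are topologized as a subset of $2^M$.

\begin{thm}\label{interval}
Let $M$ be a finitely presented module over a finitely presented ring. There are finitely generated groups $G_0\le G\le T$ such that:
\begin{itemize}
\item $[G_0,G]$ is clopen in $\Sub(V)$, and hence in $\Sub(T)$;
\item there is an order isomorphism from the submodules of $M$ onto $[G_0,G]$ which is a homeomorphism and which takes finitely generated submodules to finitely generated groups.
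\end{itemize}
\end{thm}

\subsection{Related results}

The subgroups used in \cite{CGL} have finite rank. We know of no earlier computation for $T$ or $V$. Skipper and Wesolek \cite{SW} showed that the space of subgroups of the Grigorchuk group has rank $\omega$. In the space of marked groups, Cornulier \cite{Cor} found points of rank $\omega^n$ for every $n$.

Our group $G$ is an annular version of a diagram group over a directed $2$-complex, in the sense of Guba and Sapir \cite{GuS97,GuS06}, and Proposition \ref{abel} is a variant of their description of the abelianizations of diagram groups. Golan and Sapir \cite{GoS} encoded group presentations in subdivision rules to obtain a closed subgroup of $F$ with undecidable conjugacy problem. A groupoid property like that in Lemma \ref{paths} appears in \cite{Gol26}. The commutator argument which ends Section \ref{fg:sec} follows Golan \cite{Gol}. The study of overgroups in $V$ through the types of dyadic intervals is in the spirit of Belk, Bleak, Quick and Skipper \cite{BBQS}. We prove what we need from this circle of ideas directly.

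\subsection{Organization}

Section \ref{objects:sec} defines the groups, and Section \ref{prelim:sec} lists the results which we quote. Sections \ref{move:sec} and \ref{count:sec} determine the interval $[G_0,G]$. Sections \ref{fg:sec} and \ref{open:sec} show that it is open. Section \ref{module:sec} completes the proof of Theorem \ref{interval} and constructs the modules to which it is applied. Theorems \ref{main} and \ref{kernel} are proved in Section \ref{main:sec}.

\section{The objects of study}\label{objects:sec}

All actions are on the right, including those on modules and on covering spaces. From here through Section \ref{open:sec}, fix a finitely presented group $Q$ of type $FP_3$ and a finitely presented $\Z Q$-module $A$ with $d$ generators.

\subsection{A complex with one cell for each edge}

Choose a presentation of $Q$ with $k\ge \max(d,1)$ generators and at most $2k$ relators. This can be arranged by repeatedly adding a generator together with a relator which kills it. List the generators and their formal inverses as $y_i$ for $i\in\Z/2k$, and write $\bar y_i$ for the formal inverse of $y_i$. List the relators as positive words $r_i$ in these letters, padding the list with empty words. Set
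\[
\alpha_i := y_{i+1}\bar y_{i+1},\qquad \beta_i := r_i\,\bar y_{i+1}y_{i+1}.
\]
Then $Q$ has the presentation with generators $y_i$ and relators $\alpha_i,\beta_i$.

Form a directed graph with vertices $o$ and $p_i$, and edges $a_i\colon o\to p_i$ and $b_i\colon p_i\to o$. We read $y_i$ as the loop $a_ib_i$ and define a substitution by
\[
\sigma(a_i):=\alpha_ia_i,\qquad \sigma(b_i):=b_i\beta_i .
\]
The indices were chosen to give the following property.
\begin{itemize}
\item[$(*)$] The map sending $e$ to the first edge of $\sigma(e)$ permutes the edges leaving each vertex in a single cycle. The map sending $e$ to the last edge of $\sigma(e)$ does the same for the edges entering each vertex.
\end{itemize}

Let $X$ be the complex obtained by attaching, for each edge $e$, a $2$-cell between $e$ and $\sigma(e)$. Then $\pi_1(X)=Q$. The substitution lifts to the universal cover $\Xt$. Each edge $e$ of $\Xt$ has its own $2$-cell $[e]$, with boundary $\sigma(e)-e$. Let $C_2$ be the free $\Z Q$-module of cellular $2$-chains of $\Xt$, and let $Z_2$ be the submodule of cycles.

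For each of the $k$ generators $y$, the words $y\bar y$ and $\bar yy$ both occur among the $\alpha_i$. Suitable lifts of the two corresponding cells have the same boundary, so their difference is a cycle. Different generators use different cells. Send the first cells of $d$ of these pairs to the generators of $A$, and send all other orbits of cells to $0$. This defines a homomorphism of modules
\[
\mu\colon C_2\to A\qquad\text{with}\qquad \mu(Z_2)=A.
\]

\subsection{Tiles}

For each edge $e$ of $X$, divide $[0,1]$ into standard dyadic intervals, one for each edge of $\sigma(e)$. We require that the first interval be $[0,1/2]$ if $e=b_0$, and that it be shorter otherwise. This is possible because $\sigma(e)$ has at least five edges.

The loop $\alpha_0$ lifts to a loop $\gamma$ of length four in $\Xt$. Label the quarters of the circle $\R/\Z$ by the edges of $\gamma$. Whenever an interval has been labeled $e$, divide it according to the pattern chosen for the image of $e$ in $X$, and label its \emph{children} by the edges of $\sigma(e)$.

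\begin{defn}
The intervals obtained in this way are the \emph{tiles}. The \emph{type} of a tile is the image in $X$ of its label. A \emph{row} is a nonempty finite sequence of consecutive tiles which does not cover the circle. An \emph{arc} is the union of a row.
\end{defn}

The label of a row is a directed path in $\Xt$, and its type is a directed path in $X$. Two tiles are nested or have disjoint interiors. Every dyadic point is an endpoint of arbitrarily small tiles on both sides, and so it is labeled by a well defined vertex of $\Xt$. The arcs are exactly the nondegenerate closed intervals of the circle with distinct dyadic endpoints. A \emph{partition} always means a finite partition into tiles.

\subsection{The groups}

A map \emph{respects} a tile if it takes it affinely, preserving orientation, onto a tile of the same type. It then respects all smaller tiles inside it. A map \emph{carries} one row to another if it respects each tile of the first and takes it to the corresponding tile of the second.

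\begin{defn}
$G$ is the group of elements of $T$ which respect all the tiles of some partition of the circle. For an arc $I$, $D(I)$ is the group of elements of $G$ which are the identity outside $I$.
\end{defn}

If $g\in G$ respects $J$, then the label of $Jg$ is the translate of the label of $J$ by a unique $q(g)\in Q$. Adjacent tiles give the same element, because their labels share a vertex. Thus $q\colon G\to Q$ is a homomorphism. Let $N$ be its kernel. Each $D(I)$ lies in $N$.

For a partition $P$ of the circle, let $c(P)\in C_2$ be the sum of the cells $[e]$, where $e$ runs with multiplicity over the labels of the tiles which properly contain a tile of $P$. Then $\partial c(P)$ is the label of $P$ minus $\gamma$. If $g\in G$ respects the tiles of $P$, put
\[
c(g):=c(P)q(g)-c(Pg).
\]
Subdividing a tile of $P$ changes both terms by the same amount, so $c(g)$ does not depend on $P$. The definition gives
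\begin{equation}\label{cocycle}
c(gh)=c(g)q(h)+c(h).
\end{equation}
In particular $c$ restricts to a homomorphism $N\to Z_2$, and $c(h^{-1}gh)=c(g)q(h)$ for $g\in N$ and $h\in G$.

\begin{defn}
For a submodule $L$ of $A$, let $G_L:=\{g\in G\mid \mu(c(g))\in L\}$.
\end{defn}

By \eqref{cocycle} each $G_L$ is a group. The smallest one is $G_0$.

\section{Interlude}\label{prelim:sec}

\subsection{Conventions}

We write $g^h=h^{-1}gh$, and $H'$ is the derived subgroup of $H$. We view $V$ as a group of right continuous bijections of the circle, and we ignore endpoints when taking the image of an interval. An element of $V$ maps every sufficiently small standard dyadic interval affinely onto a standard dyadic interval. It can be discontinuous only at dyadic points, and $T$ consists of the continuous elements. See \cite{CFP} for these facts and for the finite presentability of $T$ and $V$. Rings are associative and unital.

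\subsection{Ranks and recursive ordinals}

Let $Y$ be compact and metrizable. Put $Y^{(0)}=Y$, let $Y^{(\alpha+1)}$ be the set of nonisolated points of $Y^{(\alpha)}$, and take intersections at limits. The \emph{rank} of $Y$ is the least $\alpha$ with $Y^{(\alpha)}=Y^{(\alpha+1)}$, and this set is the perfect kernel. It consists of the points with no countable neighborhood. A point has \emph{rank} $\alpha$ if it is isolated in $Y^{(\alpha)}$. The rank of a point can be computed in any open set containing it. In a space of ordinals, the point $\omega^\alpha$ has rank $\alpha$.

We use two facts from recursion theory.
\begin{itemize}
\item[(R1)] Every $\Pi^0_1$ subset of $2^{\N}$ has rank at most $\CK$ (Kreisel \cite{Kre}; see also \cite{CCSSW}).
\item[(R2)] There is a uniformly recursive sequence $(\Lambda_e)$ of linear orders such that the set of $e$ for which $\Lambda_e$ is not well-ordered is $\Sigma^1_1$-complete (Kleene; see \cite{Sacks}).
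\end{itemize}
If $\Gamma$ is finitely generated and has solvable word problem, then $\Sub(\Gamma)$ is a $\Pi^0_1$ set. So (R1) applies to $\Sub(T)$ and $\Sub(V)$.

\subsection{Finite presentations}

The Steinberg group $\St_4(R)$ of a ring $R$ has generators $e_{ij}(r)$, for $r\in R$ and distinct $i,j\in\{1,2,3,4\}$. Its relations say that $e_{ij}(r)e_{ij}(s)=e_{ij}(r+s)$, that $e_{ij}(r)$ commutes with $e_{kl}(s)$ if $j\ne k$ and $i\ne l$, and that
\begin{equation}\label{steinberg}
e_{ij}(r)e_{jk}(s)=e_{jk}(s)e_{ij}(r)e_{ik}(rs)\qquad(i,j,k\text{ distinct}).
\end{equation}
We use the following results.
\begin{itemize}
\item[(P1)] If $R$ is a finitely presented ring, then $\St_4(R)$ is finitely presented (Krsti\'c and McCool \cite{KM}).
\item[(P2)] Every finitely presented group is the quotient of a hyperbolic group by a finitely generated normal subgroup (Rips \cite{Rips}). Hyperbolic groups are finitely presented, are of type $FP_\infty$, and have solvable word problem.
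\item[(P3)] Since $Q$ is of type $FP_3$ and $X$ is finite, the $\Z Q$-module $Z_2$ is finitely generated \cite[VIII.4.3]{Brown}.
\end{itemize}

\section{Moving tiles}\label{move:sec}

From now on, a \emph{path} is nonempty and directed. An \emph{expansion} of a path is obtained by finitely many replacements of an edge $e$ by $\sigma(e)$.

\begin{lem}\label{paths}
There is a path from any vertex of $\Xt$ to any other. Two paths in $\Xt$ with the same endpoints have a common expansion.
\end{lem}

\begin{proof}
We work in $X$ and write $u\simeq v$ if $u$ and $v$ have a common expansion. Any two expansions of $u$ both expand to $\sigma^n(u)$ for large $n$. Hence $\simeq$ is an equivalence relation, and it is compatible with concatenation.

We claim that if $u$ and $v$ start at the same vertex, then $v\simeq uw$ for some path $w$. If $u$ is an edge, then by $(*)$ the path $\sigma^n(v)$ begins with $u$ for some $n\ge1$. In general, apply this case to the edges of $u$ in turn. Symmetrically, if $u$ and $v$ end at the same vertex, then $v\simeq wu$ for some $w$.

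A nonempty semigroup in which all such equations are solvable is a group. So the classes of loops at each vertex $x$ form a group, say with identity $1_x$. Every path from $x$ is equivalent to some $1_xw$, so $1_x$ is a left identity for all such paths. Similarly it is a right identity for paths ending at $x$. The claim now supplies inverses, and the classes of paths form a groupoid.

The relations $e\simeq\sigma(e)$ hold in this groupoid, so it receives a functor from the fundamental groupoid of $X$ which fixes each edge. Equivalent paths are homotopic, which gives an inverse functor. Both assertions follow on lifting to $\Xt$.
\end{proof}

\begin{lem}\label{move}
The following hold.
\begin{enumerate}
\item The interior of each tile contains tiles with every label.
\item If the left endpoints of two arcs have the same label, and so do the right endpoints, then the arcs are unions of rows with the same label.
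\item If two rows have the same type, then some $g\in G$ carries one to the other. If they have the same label, then $g\in N$.
\item If two rows with the same label lie in the interior of an arc $I$, then some element of $D(I)'$ carries one to the other.
\item Any arc can be moved into any nonempty open set by an element of $D(I)'$, for some arc $I$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let the tile have label $e$ and let $f$ be an edge of $\Xt$. Choose paths $u$ and $w$ such that $ufw$ has the same endpoints as $e$. Some expansion of $e$ is an expansion of $ufw$. Therefore some tile in the interior has a label which starts where $f$ does. By $(*)$, repeatedly passing to the first child leads to a tile with label $f$.

Part (2) is immediate from Lemma \ref{paths}. For (3), the labels of the two rows differ by an element of $Q$. After translation by that element, the labels of rows filling the two complementary arcs have the same endpoints. A common expansion defines $g$ on the complement.

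For (4), choose an arc $I_0$ in the interior of $I$ which contains both rows in its interior. Apply (2) to the parts of $I_0$ on either side of the rows. This gives $g\in D(I_0)$ carrying one row to the other. By (1), (2) and the same argument, some $h\in D(I)$ moves $I_0$ off itself. Then $g(g^{-1})^h$ lies in $D(I)'$ and agrees with $g$ on $I_0$.

For (5), shrink the open set so that it and the given arc lie in the interior of an arc $I$. Then apply (1), (2) and (4).
\end{proof}

By (1) and (3), the homomorphism $q$ is surjective.

\begin{lem}\label{local}
The groups $D(I)$ generate $N$, and the groups $D(I)'$ generate $N'$. Every coset of $N'$ in $N$ has a representative supported in any given nonempty open set.
\end{lem}

\begin{proof}
Let $g\in N$ respect the tile $J$. The tiles $J$ and $Jg$ lie in the interior of some arc $I$. By Lemma \ref{move}(4) there is an $h\in D(I)$ such that $gh$ is the identity on $J$. Then $gh$ is supported in an arc, which proves the first assertion.

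Let $N_1$ be the normal subgroup generated by the groups $D(I)'$. By Lemma \ref{move}(5), an element supported in an arc can be conjugated by $N_1$ into any nonempty open set. Thus any two such elements commute modulo $N_1$, and $N_1=N'$. The same conjugations, applied to each factor of a product, give the last assertion.
\end{proof}

\section{Counting cells}\label{count:sec}

\begin{prop}\label{abel}
The map $c$ induces an isomorphism $N/N'\to Z_2$ of $\Z Q$-modules.
\end{prop}

\begin{proof}
We construct an inverse. Represent a path $u$ of length $n$ in $\Xt$ by the interval $[0,n]$, with its unit intervals labeled by the edges of $u$ and divided into tiles as before. A \emph{morphism} $u\to v$ is a homeomorphism which respects the tiles of some partition and preserves their labels. We write $g\oplus h$ for two morphisms placed side by side. Subdivision gives a morphism $\varepsilon_e\colon e\to\sigma(e)$. Every morphism is a composite of morphisms $1\oplus\varepsilon_e^{\pm1}\oplus1$, where either identity may be absent.

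The formula $c(g)=c(P)-c(Pg)$ defines $c$ on morphisms. It is additive for composition and for $\oplus$, and $c(\varepsilon_e)=[e]$.

By Lemmas \ref{paths} and \ref{move}(1), any path $u$ has a morphism to the label of a row. We can thus transport an automorphism $g$ of $u$ to an arc, and extend it by the identity to an element of $N$. Two ways of doing so give conjugate elements of $N$, by Lemma \ref{move}(3). So $g$ has a well defined class $\bar g\in N/N'$. The map $g\mapsto \bar g$ is a homomorphism, and $c(\bar g)=c(g)$. The class is unchanged if $g$ is conjugated by a morphism or padded with identities. By Lemma \ref{local} these classes generate $N/N'$, which we write additively.

For each vertex $x$ of $\Xt$ choose a path $\pi_x$ to $x$ from a fixed base vertex. For each edge $e\colon x\to y$ choose a morphism $\theta_e\colon\pi_xe\to\pi_y$, using Lemma \ref{paths}. Extend this to paths by $\theta_{uv}=(\theta_u\oplus1)\theta_v$. For a morphism $g\colon u\to v$, let $\psi(g)$ be the class of the automorphism
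\[
\theta_u^{-1}(1\oplus g)\theta_v .
\]
Then $\psi$ is additive for composition, and $\psi(g)=\bar g$ when $u=v$. Padding $g$ on the left does not change the displayed automorphism. Padding $g$ on the right by $w$ pads that automorphism and conjugates it by $\theta_w$. Thus padding does not change $\psi(g)$.

Define an additive map $\Psi\colon C_2\to N/N'$ by $\Psi([e])=\psi(\varepsilon_e)$. We have shown that $\Psi(c(g))=\psi(g)$ for every morphism $g$. Hence $\Psi(c(\bar g))=\bar g$ for automorphisms, and $\Psi$ is a left inverse to $c$ on $N/N'$.

Finally let $\tau$ be the additive map on $1$-chains with $\tau(e)=c(\theta_e)$. Then
\[
c(\Psi([e]))=-c(\theta_e)+[e]+c(\theta_{\sigma(e)})=[e]+\tau(\partial[e]).
\]
So $c(\Psi(z))=z$ for every cycle $z$. Equivariance was noted after \eqref{cocycle}.
\end{proof}

\begin{cor}\label{lattice}
The map $L\mapsto G_L$ is an order isomorphism and a homeomorphism from the submodules of $A$ onto $[G_0,G]$. If $\mu(c(g_1)),\dots,\mu(c(g_n))$ generate $L$, then $G_L=\gen{G_0,g_1,\dots,g_n}$. The group $G_0/N'$ is finitely generated.
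\end{cor}

\begin{proof}
By \eqref{cocycle}, the map $g\mapsto(q(g),\mu(c(g)))$ is a homomorphism to $Q\ltimes A$. It is surjective, since $q$ is surjective and $\mu(c(N))=\mu(Z_2)=A$. The subgroups of $Q\ltimes A$ which contain $Q$ are the groups $Q\ltimes L$, and their preimages are the $G_L$. The map $L\mapsto G_L$ is continuous by its definition, and both spaces are compact. This proves the first two assertions.

The group $G_0/N'$ maps onto $Q$ with kernel isomorphic to $Z_2\cap\ker\mu$. This is a finitely generated module, because $Z_2$ is finitely generated by (P3) and $A$ is finitely presented.
\end{proof}

\section{$G_0$ is finitely generated}\label{fg:sec}

\begin{lem}\label{trans}
If two rows have the same type, then some element of $G_0$ carries one to the other.
\end{lem}

\begin{proof}
Let $g\in G$ carry the first to the second. There is an $h\in N$ with $gh\in G_0$. By Lemma \ref{local} we may take $h$ to be supported off the second row.
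\end{proof}

For a tile $J$, let $J^\flat$ be the largest tile properly inside $J$ which has the same type and the same left endpoint. It exists by $(*)$, and it has the same label as $J$. If two tiles have the same type and left endpoint, then one is obtained from the other by iterating $\flat$.

\begin{prop}\label{fg}
The group $G_0$ is finitely generated.
\end{prop}

\begin{proof}
By Corollary \ref{lattice} it is enough to find a finitely generated $H$ with $N'\le H\le G_0$. For each edge $e$ of $X$ fix a row $(J_e,E_e)$ in which $J_e$ has type $e$. Let $H$ be generated by the following elements of $G_0$.
\begin{enumerate}
\item For each quarter of the circle and each child of each $J_e$, an element which carries it to the tile $J_f$ of the same type.
\item For each $e$, an element $s_e$ which carries $(J_e,E_e)$ to $(J_e,E_e^\flat)$.
\item For each $e$, an element $t_e$ supported in $J_e\cup E_e$ which carries $J_e$ to $J_e^\flat$.
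\end{enumerate}
The first two kinds exist by Lemma \ref{trans}. Lemma \ref{move}(2) gives an element of the third kind in $N$. We bring it into $N'$ by following it with an element supported in $E_e$, using Lemma \ref{local}.

By induction on the number of subdivisions, the generators in (1) allow $H$ to carry every tile of type $e$ to $J_e$. The conjugates of $t_e$ by positive powers of $s_e$ still carry $J_e$ to $J_e^\flat$, and their supports extend arbitrarily little to the right of $J_e$. Conjugating once more, we obtain:
\begin{itemize}
\item[$(\dagger)$] If a row ends with the tile $J$, then some element of $H$ carries $J$ to $J^\flat$ and is the identity on the other tiles of the row.
\end{itemize}

We now show by induction on $n$ that $H$ can carry any row $(K_1,\dots,K_n)$ to any row $(K_1',\dots,K_n')$ of the same type. The case $n=1$ has been done. Let $h\in H$ carry the first $n-1$ tiles to their counterparts. By $(\dagger)$ we may first shrink $K_n$ until $h$ respects it. Then $K_nh$ and $K_n'$ have the same type and the same left endpoint. Further applications of $(\dagger)$ make them equal.

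It follows that on any given arc, each element of $G$ agrees with some element of $H$. Let $u,v\in D(I)$, and choose disjoint arcs $I_1$ and $I_2$ outside $I$. Then $H$ contains $uu_1$ and $vv_1$ for some $u_1\in D(I_1)$ and $v_1\in D(I_2)$. The commutator of these two elements is the commutator of $u$ and $v$. Thus $H$ contains every $D(I)'$, and it contains $N'$ by Lemma \ref{local}.
\end{proof}

\section{The interval $[G_0,G]$ is open}\label{open:sec}

In this section a \emph{standard interval} is a standard dyadic interval of length at most $1/4$. Its \emph{hull} is the smallest tile containing it. Its \emph{state} consists of the type of its hull and its relative position in the hull. There are finitely many states. Every element of $G$ preserves the states of all sufficiently small standard intervals.

A standard interval has the same state as its left half if and only if it is a tile of type $b_0$. Indeed, two distinct intervals with the same hull have different states. So equality forces the left half to be a tile. The interval itself is then a tile of the same type whose first child is its left half, and we arranged that this happens only for $b_0$.

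\begin{lem}\label{rigid}
Let $h\in T$ and let $I$ be an arc with $(D(I)')^h\le G$. Then every tile in the interior of $I$ has a partition into tiles which $h$ respects.
\end{lem}

\begin{proof}
Choose a tile $B_0$ of type $b_0$ in the interior of $I$ which $h$ maps affinely onto a standard interval. Let $B_{n+1}$ be the left half of $B_n$. All the $B_n$ are tiles with the same label. By Lemma \ref{move}(4), some $u\in D(I)'$ carries $B_0$ to $B_1$. Then $u^h$ lies in $G$ and maps each $B_nh$ onto its left half. So for some $n$ the interval $B_nh$ has the same state as its left half. It is therefore a tile of type $b_0$, and $h$ respects $B_n$.

Now let $E$ be any tile in the interior of $I$. By Lemma \ref{move}(1) and (4), some $v\in D(I)'$ carries $E$ to a tile inside $B_n$. We have $h=vh(v^h)^{-1}$. Since $vh$ respects $E$ and $v^h\in G$, the conclusion follows.
\end{proof}

\begin{prop}\label{open}
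There is a finite set $\Omega\subseteq V\setminus G$ such that every subgroup $H$ with $G_0\le H\le V$ either meets $\Omega$ or lies in $G$.
\end{prop}

\begin{proof}
We first make finitely many choices. For each type of two-tile row, fix a row $(J,K)$ of that type and an element $u\in D(J\cup K)'$ which moves the common endpoint of $J$ and $K$. Such a $u$ exists by Lemma \ref{move}(1) and (4). For each state, fix a standard interval with that state, and in its interior fix a tile with the same label as its hull. Affine maps between hulls transfer this choice to every standard interval. We call the resulting tile the \emph{core} of the interval.

Suppose that some $h\in H$ is discontinuous at a point $x$. Choose a row $(J,K)$ meeting at $x$ so small that $h$ maps $J$ and $K$ affinely onto standard intervals with disjoint hulls. After multiplying $h$ on the left by an element of $G_0$, we may assume by Lemma \ref{trans} that $(J,K)$ is one of our fixed rows. By Lemma \ref{move}(4) there is a $g\in N'$ which is the identity on the hull of $Jh$ and carries the hull of $Kh$ to the core of $Kh$.

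The element $\kappa=hgh^{-1}$ of $H$ is the identity on $J$. It maps $K$ affinely into the interior of $K$, by a map which depends only on the state of $Kh$. So there are only finitely many possibilities for $u^\kappa$. This element is supported on the two disjoint closed intervals $J$ and $K\kappa$, and it moves part of one into the other. Hence it is not in $T$. Put all the elements which arise in this way into $\Omega$.

Next consider pairs $(\rho,h)$, where $h\in T$ and $\rho$ is a row of one or two tiles which $h$ maps affinely onto standard intervals whose hulls form a row. Call two such pairs \emph{similar} if the rows have the same type and the images have the same states. There are finitely many similarity classes. Let $I$ be the union of $\rho$. By Lemma \ref{trans}, applied both to the rows and to the rows of hulls, similar pairs give groups $(D(I)')^h$ which are conjugate under $G_0$. For each class in which these groups are not contained in $G$, choose one pair and add an element of $(D(I)')^h\setminus G$ to $\Omega$.

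Suppose now that $G_0\le H\le V$ and $H\cap\Omega=\emptyset$. The first part of the proof gives $H\le T$. Let $h\in H$ and let $x$ be a point of the circle. There is a pair $(\rho,h)$ as above with $x$ in the interior of $I$: use two small tiles meeting at $x$ if $x$ is dyadic, and one small tile otherwise. Since $D(I)'\le G_0$, the group $H$ contains all $G_0$-conjugates of $(D(I)')^h$. As $H$ misses $\Omega$, we must have $(D(I)')^h\le G$. By Lemma \ref{rigid}, a neighborhood of $x$ is covered by finitely many tiles which $h$ respects. Compactness gives $h\in G$.
\end{proof}

By Propositions \ref{fg} and \ref{open}, a subgroup of $V$ belongs to $[G_0,G]$ exactly when it contains one finite set and misses another. So $[G_0,G]$ is clopen in $\Sub(V)$.

\section{Modules with prescribed submodules}\label{module:sec}

\subsection{From rings to groups}

If $M$ is an $R$-module, then $\St_4(R)$ acts on the row vectors $M^4$ through elementary matrices.

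\begin{lem}\label{stein}
If $R$ is a finitely generated ring and $M$ is a finitely presented $R$-module, then $M^4$ is a finitely presented $\Z\St_4(R)$-module. Its submodules are the sets $U^4$, where $U$ is a submodule of $M$.
\end{lem}

\begin{proof}
The operators $e_{ij}(r)-1$ generate the full ring of $4\times4$ matrices over $R$, which gives the second assertion. For the first, it is enough to treat $M=R$, since $M^4$ is the cokernel of a map between finite powers of $R^4$.

Let $B$ be the module with generators $v_1,\dots,v_4$ and relations
\[
v_ie_{ij}(1)=v_i+v_j,\qquad v_ie_{jk}(r)=v_i\quad(j\ne i).
\]
It is finitely presented. Indeed the second relations need only be imposed for $r=1$ and for the generators of $R$, because $e_{jk}(rs)$ is a commutator of $e_{jl}(r)$ and $e_{lk}(s)$ for any $l\notin\{i,j,k\}$.

Put $v_j(r):=v_i(e_{ij}(r)-1)$ for some $i\ne j$. Applying the two sides of
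\[
e_{ik}(1)e_{kj}(r)=e_{kj}(r)e_{ik}(1)e_{ij}(r)
\]
to $v_i$ gives $v_i+v_ke_{kj}(r)=v_ie_{ij}(r)+v_k$. Thus $v_j(r)$ does not depend on $i$. Taking $i\notin\{j,k,l\}$ shows that $e_{kl}(s)$ fixes $v_j(r)$ whenever $k\ne j$. Consequently
\[
v_j(r+s)=v_j(r)e_{ij}(s)+v_j(s)=v_j(r)+v_j(s).
\]
Applying \eqref{steinberg} to $v_i$ now gives $v_j(r)e_{jk}(s)=v_j(r)+v_k(rs)$.

It follows that $(r_1,\dots,r_4)\mapsto\sum v_j(r_j)$ is a module homomorphism $R^4\to B$. It is surjective since $v_j(1)=v_j$. It is injective since the map sending the $v_j$ to the standard basis undoes it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interval}]
Let $R$ be the given ring and put $A=M^4$. By (P1) and (P2) there is a hyperbolic group $Q$ which maps onto $\St_4(R)$ with kernel generated by finitely many elements $k_i$. As a $\Z Q$-module, the group ring of $\St_4(R)$ is $\Z Q/\sum(k_i-1)\Z Q$, which is finitely presented. By Lemma \ref{stein}, $A$ is then a finitely presented $\Z Q$-module, and its submodules are the $U^4$.

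Apply the preceding sections to $Q$ and $A$. The required map is $U\mapsto G_{U^4}$, by Corollary \ref{lattice} and Propositions \ref{fg} and \ref{open}.
\end{proof}

\subsection{From linear orders to rings}

For a linear order $\Lambda=(\N,\preceq)$, let $\Seg(\Lambda)\subseteq2^{\N}$ be the space of its initial segments, including $\emptyset$ and $\N$.

\begin{prop}\label{orders}
For every recursive linear order $\Lambda$ on $\N$ there is a finitely presented cyclic module, over a finitely presented ring, whose space of proper submodules is homeomorphic to $\Seg(\Lambda)$. Segments with a greatest element correspond to cyclic submodules.
\end{prop}

\begin{proof}
We use programs acting on registers $n_1,\dots,n_r$ with values in $\N$. They are built from the instructions ``increase $n_i$ by $1$'' and ``set $n_i$ to $0$'' by composition and by the construction ``repeat $P$ exactly $n_i$ times'', where $P$ does not mention $n_i$. Such programs compute all primitive recursive functions \cite{MR}. (Copying a register is itself a loop, and the restriction on $P$ is met by first copying the loop count to an unused register.)

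Define $f(a,n)=b$ if $n$ codes a pair $(b,s)$ such that a fixed algorithm for $\preceq$ confirms $b\preceq a$ within $s$ steps. Otherwise let $f(a,n)=a$. Then $f$ is primitive recursive, and the values of $f(a,\cdot)$ are exactly the $b\preceq a$. Fix a program $P_f$ which replaces $n_1$ by $f(n_1,n_2)$, whatever the other registers contain. It is allowed to change the other registers. Let $P_c$ be the program which only replaces $n_2$ by $n_1$.

Let $W$ be the $\Ftwo$-vector space with basis $w_n$ for $n\in\N^r$. Let $x_i$ be the operator which raises $n_i$ by $1$. Let $y_i$ lower it by $1$, with $w_ny_i=0$ if $n_i=0$. Put $z_i=1-y_ix_i$. The \emph{test} $y_i^{\,l}z_ix_i^{\,l'}$ kills $w_n$ unless $n_i=l$, in which case it resets $n_i$ to $l'$.

Let $R$ be the $\Ftwo$-algebra generated by symbols $x_i$, $y_i$ and $u_P$, where $P$ runs over the subprograms of $P_f$ and $P_c$. We impose $x_iy_i=1$, we require $x_i,y_i$ to commute with $x_j,y_j$ for $i\ne j$, and we add the relations
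\[
\begin{array}{ll}
u_P=x_i & \text{if $P$ increases $n_i$ by $1$},\\
z_iu_P=z_i,\quad x_iu_P=u_P & \text{if $P$ sets $n_i$ to $0$},\\
u_P=u_{P_1}u_{P_2} & \text{if $P$ is $P_1$ followed by $P_2$},\\
z_iu_P=z_i,\quad x_iu_P=u_Pu_{P_1}x_i\quad & \text{if $P$ repeats $P_1$ exactly $n_i$ times}.
\end{array}
\]
These relations hold on $W$ when $w_nu_P=w_{P(n)}$. So $W$ is an $R$-module, and the tests show that it is simple.

In $R/\sum y_iR$, consider the images of the monomials $x_1^{n_1}\cdots x_r^{n_r}$. The $x_i$ and $y_i$ act on them as they do on the $w_n$. So does each $u_P$, by induction on $P$ and, in the second and fourth cases, on $n_i$. Hence these images span the quotient, and $W\cong R/\sum y_iR$.

We now restrict the operators which are available. Let $\Phi$ be a free $\Ftwo$-algebra of finite rank. Let $\varphi\mapsto\bar\varphi$ be a homomorphism $\Phi\to R$ sending its generators to $u_{P_f}$, $u_{P_c}$, and the $x_i,y_i$ with $i\ge2$. Form the triangular ring
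\[
S=\begin{pmatrix}R&R\\0&\Phi\end{pmatrix},
\]
where $\Phi$ acts on the upper right corner through this homomorphism. Let $\varepsilon$ and $b$ be the upper left and upper right matrix units.

The ring $S$ is finitely presented. It is generated by $\varepsilon$, $b$, and the generators of $R$ and $\Phi$. The relations say that $\varepsilon$ is idempotent, that each generator lies in its corner, that the relations of $R$ hold with unit $\varepsilon$, and that $b\varphi=\bar\varphi b$ for the generators $\varphi$ of $\Phi$. These suffice because they reduce every word to an element of $R+Rb+\Phi$.

The module $M=\varepsilon S/\sum y_iS$ is cyclic and finitely presented. It is $W\oplus W$ with the action
\[
(w,w')\begin{pmatrix}s&t\\0&\varphi\end{pmatrix}=(ws,\;wt+w'\bar\varphi).
\]
Since $W$ is simple, every vector with $w\ne0$ generates $M$. So the proper submodules are the sets $0\oplus U$, where $U$ is a $\Phi$-invariant subspace of $W$.

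For $\Sigma\subseteq\N$ let $W_\Sigma$ be spanned by the $w_n$ with $n_1\in\Sigma$. It is invariant if $\Sigma$ is an initial segment. Conversely, let $U$ be invariant and suppose that $w_n$ occurs in one of its vectors. Tests on the registers $2,\dots,r$ turn that vector into a sum of distinct vectors $w_{(a,0,\dots,0)}$ which includes the one with $a=n_1$. Applying $u_{P_c}$ and then testing register $2$ isolates that term. So $U$ contains every basis vector with first coordinate $n_1$. Therefore $U=W_\Sigma$ for some $\Sigma$, and invariance under $u_{P_f}$ makes $\Sigma$ an initial segment.

The bijection $\Sigma\mapsto0\oplus W_\Sigma$ is continuous, and hence a homeomorphism. If $\Sigma$ has greatest element $a$, then $(0,w_{(a,0,\dots,0)})$ generates its image.
\end{proof}

\section{The ranks and the perfect kernels}\label{main:sec}

The proper submodules of a cyclic module form a clopen set. So Theorem \ref{interval} and Proposition \ref{orders} give, for each infinite recursive linear order $\Lambda$, a copy of $\Seg(\Lambda)$ in $\Sub(T)$ which is open in $\Sub(V)$. Segments with a greatest element correspond to finitely generated groups.

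\begin{proof}[Proof of Theorem \ref{main}]
Both ranks are at most $\CK$ by (R1). Given $\alpha<\CK$, choose an infinite recursive ordinal $\delta>\omega^\alpha$, and let $\Lambda$ be the reverse of a recursive well-ordering of type $\delta$. Taking complements identifies $\Seg(\Lambda)$ with the ordinal space $\delta+1$. The point $\omega^\alpha$ has rank $\alpha$. It corresponds to a nonempty initial segment of $\Lambda$, and every such segment has a greatest element. Thus some finitely generated subgroup of $T$ has rank $\alpha$ in both $\Sub(T)$ and $\Sub(V)$. As $\alpha$ was arbitrary, both spaces have rank at least $\CK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
A point lies in the perfect kernel if and only if it lies in some perfect subset. This is a $\Sigma^1_1$ condition on a finite generating set.

For hardness, take the orders $\Lambda_e$ of (R2). Let $\Theta_e$ be the set of finite subsets of $\Lambda_e$, where $s<t$ if the greatest element of their symmetric difference lies in $t$. If $\Lambda_e$ is well-ordered, then so is $\Theta_e$. If $\Lambda_e$ has an infinite descending sequence, then the finite subsets of that sequence are ordered like the dyadic rationals in $[0,1)$. So $\Theta_e$ has uncountably many initial segments exactly when $\Lambda_e$ is not well-ordered. Set
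\[
\Delta_e:=\cdots+\Theta_e+\Theta_e,\qquad \Lambda:=1+\Delta_0+1+\Delta_1+\cdots .
\]
Then $\Lambda$ is recursive. Let $\ell_e$ be the point just before $\Delta_e$, and let $\Sigma_e$ be the initial segment with greatest element $\ell_e$.

A basic neighborhood of $\Sigma_e$ consists of the segments which contain $\ell_e$ and omit a given point of $\Delta_e$. It is countable if $\Lambda_e$ is well-ordered. Otherwise it is uncountable, since an entire copy of $\Theta_e$ lies between these two points. Therefore the subgroup $H_e$ corresponding to $\Sigma_e$ is in the perfect kernel of either space exactly when $\Lambda_e$ is not well-ordered.

It remains to compute generators of $H_e$ from $e$. The groups $G_0$ and $G$ do not depend on $e$, so we may fix finite generating sets for them. The generators of $G$ act on $A=M^4$ by matrices over $S$, and these act computably. By \eqref{cocycle} we can then compute $\mu(c(g))$ from a word for $g$. Search for a $g_e\in G$ such that $\mu(c(g_e))$ has first coordinate $(0,w_{(\ell_e,0,\dots,0)})$ and other coordinates zero. The search succeeds, and $H_e=\gen{G_0,g_e}$, by Corollary \ref{lattice} and its proof.
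\end{proof}

\begin{cor}
There is a hyperbolic group whose space of subgroups has rank $\CK$.
\end{cor}

\begin{proof}
Apply (P2) to $T$. The subgroups which contain the finitely generated kernel form a clopen copy of $\Sub(T)$. The upper bound is (R1).
\end{proof}

\end{document}
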